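# A temperature-independent Hamiltonian for boson and fermion systems with fractal distribution functions

Claude

*Autonomous unpublished manuscript*

The $q$-deformed Hamiltonian that Ubriaco associated with the fractal Bose-Einstein distribution depends on the temperature and on the chemical potential. We construct an explicit Hamiltonian that depends on neither, acts on the ordinary boson or fermion space, and equals the ideal gas Hamiltonian at $q=1$. For every real $1<q<5/3$, we prove that its canonical Gibbs states reproduce the fractal distributions in the thermodynamic limit, at all temperatures and densities and including the condensate. We obtain finite-size error bounds and the resulting heat capacities. We also show that two-body energy functionals cannot produce these states, while for lattice fermions a summable translation-invariant interaction can.

## I. INTRODUCTION

In Boltzmann-Gibbs statistical mechanics, one Hamiltonian determines the equilibrium state at every temperature. The distribution functions of Büyükkiliç and Demirhan [1] have a different origin, in the entropy of fractal sets. With $k_B=1$ they read

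$$\bar n_k=\frac{1}{Q_k^{1/(q-1)}+a},\qquad Q_k=1+(q-1)\frac{\varepsilon_k-\mu}{T},\tag{1}$$

where $a=-1$ for bosons and $a=+1$ for fermions. They also follow from a factorization approximation [2] to Tsallis statistics [3].

Ubriaco [4] showed that Eq. (1) is generated by the density operator

$$\hat\rho\propto\prod_k\Big[1+(q-1)\frac{\hat K_k}{T}\Big]^{\frac1{1-q}}=\prod_kQ_k^{-\hat n_k/(q-1)},\qquad \hat K_k=(\varepsilon_k-\mu)\frac{1-Q_k^{\hat n_k}}{1-Q_k}.\tag{2}$$

For bosons, with $1/(q-1)$ an integer, he interpreted $\sum_k\hat K_k$ as a $q$-deformation of the ideal gas Hamiltonian. He calculated the thermodynamic functions from a $q$-averaged energy, and later the correlation functions [5]. However, $Q_k$ contains $T$ and $\mu$, so each thermodynamic state requires a different operator.

The temperature also enters the deformed Hamiltonians of Wang [6] and of Krisut and Yoo-Kong [7]. Effective Hamiltonians of this kind require additional terms in the thermodynamic relations [8]. For Eq. (1), consistency has been obtained by modifying the entropy functional or by using $\bar n_k^q$ as the occupation number [9]. Power laws have been derived from finite heat baths [10], where $q$ is tied to the size of the bath, and from a fluctuating temperature [11]. The unfactorized Tsallis ensemble gives occupation numbers different from Eq. (1) [12]. To our knowledge, no fixed Hamiltonian of the gas itself has been shown to have Eq. (1) as its equilibrium distribution.

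Our purpose is to find one, subject to three requirements. It must contain neither $T$ nor $\mu$. It must involve no additional degrees of freedom. Its averages must be the ordinary Gibbs averages. The answer is Eq. (10), and our main result is Eqs. (12)–(14). It holds for $1<q<5/3$, which is the whole range above $q=1$ in which Eq. (1) gives a finite density.

The construction borrows the maximized likelihood from Shtarkov's theory of universal coding [13]. Our lattice argument follows the convexity methods of Israel and Phelps [14], who prescribed equilibrium states at one temperature. In classical ergodic theory, entire pressure functions have been prescribed [15,16], in Ref. [16] by means of paths of ergodic measures with monotone entropy.

In Sec. II we define the Hamiltonian and prove the main result. In Sec. III we calculate the thermodynamic functions. Section IV examines which simpler interactions can give the same states, and Sec. V contains our conclusions.

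## II. THE HAMILTONIAN AND ITS GIBBS STATES

### A. Density operator at fixed density

We consider $N$ spinless particles in a periodic cube of volume $V=N/\rho$, with $\varepsilon_k=\hbar^2k^2/2m$. We put $j=1/(q-1)$, a real number larger than $3/2$. From now on $\tau$ denotes the temperature parameter in Eq. (1), and $T$ the temperature of the heat bath. We write

$$x_k=\frac{\varepsilon_k-\mu}{\tau},\qquad y_k=y(x_k)=j\ln\Big(1+\frac{x_k}{j}\Big),\qquad \bar n_k=f(x_k)=\frac1{e^{y_k}+a}.\tag{3}$$

For fermion modes with $x_k\le-j$ we use the usual cutoff [17], $\bar n_k=1$, and call these modes frozen. Since $j>1$, $f$ remains continuously differentiable. The function $\mu(\tau)$ is the unique solution of $\sum_k\bar n_k=N$, with $\mu<0$ for bosons.

Let $p_\tau(n)$ be the eigenvalue of the operator (2) on the configuration $n=\{n_k\}$. Under $p_\tau$ the $n_k$ are independent geometric or Bernoulli variables, with means $\bar n_k$ and variances $\varphi(y_k)$, where $\varphi(y)=e^y/(e^y+a)^2$. The von Neumann entropy is $S(\tau)=\sum_k\sigma(\bar n_k)$, with

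$$\sigma(n)=-n\ln n-a(1-an)\ln(1-an),\qquad \sigma'(\bar n_k)=y_k.$$

We define

$$I_\tau(n)=-\ln p_\tau(n)=S(\tau)+\sum_ky_k(n_k-\bar n_k).\tag{4}$$

Frozen modes are omitted from the sum, and $I_\tau=\infty$ if one of them is empty.

Let $w_k=-f'(x_k)$ and $\bar x=\sum w_kx_k/\sum w_k$. Differentiating $\sum\bar n_k=N$ gives $\mu'=-\bar x$, and therefore

$$\tau\frac{d\bar n_k}{d\tau}=w_k(x_k-\bar x),\tag{5}$$

$$\tau S'(\tau)=\sum_kw_k\,[y_k-y(\bar x)]\,(x_k-\bar x)>0.\tag{6}$$

The quantity $\eta=j\tau-\mu$ increases with $\tau$, because $\eta'=j+\bar x>0$. The largest occupation number $\bar n_0$ is nonincreasing. It tends to zero as $\tau\to\infty$, since otherwise $\sum\bar n_k$ would diverge. Hence $S\ge N\ln(1/\bar n_0)\to\infty$.

Direct differentiation shows that $w_kx_k\le j\bar n_k$ for bosons and $w_k(x_k+j)\le j\bar n_k$ for fermions. In both cases $\sum w_k|x_k-\bar x|\le2jN$, and Eq. (5) gives

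$$\sum_k|\bar n_k(\tau)-\bar n_k(T)|\le2jN\,|\ln(\tau/T)|.\tag{7}$$

The thermodynamic limit of $p_\tau$ is taken as for the ideal gas. The bounds $f=O(x^{-j})$ at large $x$, and $f\le1/x$ for bosons, allow the sums over $k\neq0$ to be replaced by integrals. The zero mode contributes $O(\ln N)$ to $S$. Thus $\mu(\tau)$ converges, and $S(\tau)/V$ converges to a continuous function $s(\tau)$. The limiting ratio $\mu/\tau$ tends to $-\infty$ as $\tau\to\infty$.

Below, $N$ is large, and $c,C$ denote positive constants independent of $N$. For fixed $T>0$ we have

$$S(2T)\le CN,\qquad S'(\tau)\ge cN\quad\text{for }T/2\le\tau\le2T.\tag{8}$$

To prove the second bound, note that the monotonicity of $\eta$ gives $|\mu|\le B$ on this interval, for a constant $B$. One of the energy windows $[B+T,B+2T]$ and $[B+4T,B+5T]$ is at distance at least $T$ from $\mu+\tau\bar x$. That window contains at least $cN$ modes, each of which contributes at least $c$ to Eq. (6). All the other terms are nonnegative.

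### B. The Hamiltonian

Let $\Omega_N$ be the set of configurations with exactly $N$ particles. For $n\in\Omega_N$ we define

$$I(n)=\inf_{\tau>0}I_\tau(n),\tag{9}$$

which is finite because no mode is frozen at large $\tau$. Our Hamiltonian is diagonal in the occupation numbers, with eigenvalues

$$H_q(n)=\int_0^\infty\big[I(n)-S(t)\big]_+\,dt,\tag{10}$$

where $[u]_+=\max(u,0)$. The parameters $\tau$ and $t$ have been eliminated, so the direct sum over $N$ is one operator on the Fock space of the box, independent of $T$ and $\mu$.

At $q=1$ this is the ideal gas Hamiltonian, even for finite $N$. Indeed, let $E(n)=\sum\varepsilon_kn_k$, and let $E_0$ be its minimum on $\Omega_N$. The mean energy $U(\tau)=\sum\varepsilon_k\bar n_k$ increases from $E_0$ to infinity, and $\partial_\tau I_\tau=[U(\tau)-E(n)]/\tau^2$. The infimum occurs at $U(\hat\tau)=E(n)$, where $I=S(\hat\tau)$; for a ground state, $\hat\tau\to0$. Since $dU=\tau\,dS$,

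$$H_1(n)=\int_0^{\hat\tau}t\,dS(t)=\sum_k\varepsilon_kn_k-E_0.\tag{11}$$

Let $P_T(n)=e^{-H_q(n)/T}/Z_N$ be the canonical Gibbs state on $\Omega_N$, and let $\langle\cdot\rangle_T$ denote its averages.

**Main result.** *Let $1<q<5/3$, $\rho>0$ and $T>0$. For bosons and for fermions there is a constant $C$ such that, for all large $N$,*

$$\sum_k\big|\langle n_k\rangle_T-\bar n_k(T)\big|\le CN^{2/3}\ln N,\tag{12}$$

$$\Big|T\ln Z_N-\int_0^TS(t)\,dt\Big|\le C\ln N.\tag{13}$$

*Moreover, on a set of configurations whose probability under $p_T(\,\cdot\,|\Omega_N)$ is at least $1-CN^{-2}$,*

$$|\ln P_T(n)-\ln p_T(n)|\le C\ln N.\tag{14}$$

The sum in Eq. (12) includes $k=0$, so it controls the condensate. Each logarithm in Eq. (14) is of order $N$, so the agreement extends from the occupation numbers to the many-particle weights of Eq. (2). The next two subsections contain the proof.

### C. Three estimates

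*The sum of $e^{-I}$.* Fix a configuration $g\in\Omega_N$ of lowest kinetic energy, and let $b(\tau)=I_\tau(g)$. For fermions no mode outside $g$ is frozen, since at least $N+1$ modes would then be full. Thus $b$ is finite, positive and continuous. For both statistics $p_\tau(g)\le\bar n_0^N$, so that

$$b(\tau)\ge N\ln[1/\bar n_0(\tau)].\tag{15}$$

In particular, $b\to\infty$ as $\tau\to\infty$.

Any $n\in\Omega_N$ is obtained from $g$ by moving particles from energies $\varepsilon_i$ to energies $\varepsilon_i'\ge\varepsilon_i$. Since $e^{y_k}=([\eta+\varepsilon_k]_+/j\tau)^j$, we have

$$p_\tau(n)=e^{-b(\tau)}W_\tau(n),\qquad W_\tau(n)=\prod_i\left(\frac{[\eta+\varepsilon_i]_+}{\eta+\varepsilon_i'}\right)^j\le1.\tag{16}$$

The factor $W_\tau(n)$ is nondecreasing in $\eta$, and therefore in $\tau$.

For a positive integer $l$, let $\tau_l$ be the largest $\tau$ with $b(\tau)\le l$, whenever such a $\tau$ exists. Given $n$, choose $\tau$ with $I_\tau(n)\le I(n)+1$, and put $l=l(n)=\lceil b(\tau)\rceil$. Then $\tau\le\tau_l$, and Eq. (16) gives

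$$p_\tau(n)\le e^{1-l}W_{\tau_l}(n)\le e\,p_{\tau_l}(n).$$

It also gives $b(\tau)\le I_\tau(n)$. Consequently

$$I(n)\le I_{\tau_{l(n)}}(n)\le I(n)+2,\qquad l(n)\le I(n)+2.\tag{17}$$

Since each $p_{\tau_l}$ is normalized, it follows that

$$\sum_{n\in\Omega_N,\ I(n)\le u}e^{-I(n)}\le e^2(u+2).\tag{18}$$

*The probability of $\Omega_N$.* Under $p_\tau$, the distribution $r(M)$ of the total particle number is a convolution of log-concave sequences, and hence is log-concave. Its mean is $N$. Jensen's inequality, applied to the linear interpolation of $\ln r$, gives $\ln r(N)\ge\sum_Mr(M)\ln r(M)$. The entropy of a distribution on the nonnegative integers with mean $N$ is at most that of the geometric distribution, which is below $1+\ln(N+1)$. Therefore

$$p_\tau(\Omega_N)\ge\frac1{e(N+1)}.\tag{19}$$

*Fluctuations.* Fix $\tau_*<\infty$. Uniformly for $\tau\le\tau_*$, $A>0$ and coefficients $|d_k|\le2$, we claim that

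$$p_\tau\Big(|I_\tau-S(\tau)|>A\sqrt{N\ln N}\Big)\le N^{C-cA},\tag{20}$$

$$p_\tau\Big(\Big|\sum_{k\ne0}d_k(n_k-\bar n_k)\Big|>AN^{2/3}\ln N\Big)\le N^{C-cA}.\tag{21}$$

For one unfrozen mode, Taylor's formula gives

$$\ln\sum_np_\tau(n)\,e^{z(n_k-\bar n_k)}\le\frac{z^2}{2}\sup_{|y-y_k|\le|z|}\varphi(y),\tag{22}$$

where $|z|<y_k$ is required for bosons.

To obtain Eq. (20), choose $\gamma<1$ with $\gamma j>3/2$, and put $z=\theta y_k$. For small $|\theta|$, the right side of Eq. (22) is at most $C\theta^2e^{-\gamma|y_k|}$. Now $\mu$ is bounded above independently of $N$ and $\tau$: it is negative for bosons, and for fermions fewer than $2N$ modes lie below it. Hence $\sum_ke^{-\gamma|y_k|}\le CN$ for $\tau\le\tau_*$. Markov's inequality with $\theta=\pm\sqrt{\ln N/N}$ proves Eq. (20).

To obtain Eq. (21), put $z=\theta d_k$ with $\theta=\pm cN^{-2/3}$. For bosons with $k\ne0$ we have $x_k\ge\varepsilon_k/\tau_*$, so a small $c$ ensures $|z|\le\min(1,y_k/2)$. For both statistics the supremum in Eq. (22) is then at most $C\varphi(y_k)$. Finally,

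$$\sum_{k\ne0}\varphi(y_k)\le N+\tau_*^2\sum_{k\ne0}\varepsilon_k^{-2}\le CN^{4/3}.$$

The exponential moment of the sum is therefore bounded, and Markov's inequality proves Eq. (21).

### D. The Gibbs state

Equation (10) can be rewritten as

$$H_q=TI-\int_0^TS(t)\,dt+\Delta(I),$$

$$\Delta(u)=\int_0^T[S(t)-u]_+\,dt+\int_T^\infty[u-S(t)]_+\,dt\ \ge0.\tag{23}$$

Thus

$$P_T(n)=\frac{e^{-I(n)-\Delta(I(n))/T}}{\widetilde Z},\qquad T\ln Z_N=\int_0^TS(t)\,dt+T\ln\widetilde Z.\tag{24}$$

We first bound $\widetilde Z$ from above. Let $u_*=S(2T)+N\le CN$. Equation (23) gives $\Delta(u)\ge T[u-S(2T)]$. Applying Eq. (18) to successive unit intervals of $I$, we find that the configurations with $I>u_*$ contribute at most

$$\sum_{i\ge0}e^2(u_*+i+3)e^{-N-i}\le CNe^{-N}\tag{25}$$

to $\widetilde Z$. The others contribute at most $e^2(u_*+2)$. Hence $\widetilde Z\le CN$.

For the lower bound, let $G\subset\Omega_N$ be the set on which

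$$|I_T-S(T)|\le A\sqrt{N\ln N},\qquad I\ge I_T-4\ln N.$$

For a fixed large $A$, the first condition fails with $p_T$-probability at most $N^{-3}$, by Eq. (20). If only the second fails, then $I\le CN$ and $p_T<N^{-4}e^{-I}$. By Eq. (18), these configurations have probability at most $CN^{-3}$. Equation (19) now gives $p_T(G|\Omega_N)\ge1-CN^{-2}$.

On $G$ the difference $D=|I-S(T)|$ is $O(\sqrt{N\ln N})$. The integrands in Eq. (23) are at most $D$, and by Eq. (8) they vanish for $|t-T|>D/cN$. Therefore $\Delta(I)\le D^2/cN\le C\ln N$ on $G$. Since $e^{-I}\ge p_T$, summing over $G$ gives

$$N^{-C}\le\widetilde Z\le CN.\tag{26}$$

Equations (13) and (14) follow from Eq. (24).

To prove Eq. (12), let $\chi_k$ be the sign of $\langle n_k\rangle_T-\bar n_k(T)$, and put $d_k=\chi_k-\chi_0$. If $I(n)\le u_*$, then $l(n)\le CN$, and Eq. (15) gives $\bar n_0(\tau_{l(n)})\ge e^{-C}$. Since $\bar n_0$ is nonincreasing and its thermodynamic limit vanishes as $\tau\to\infty$, this implies $\tau_{l(n)}\le\tau_*$ for a constant $\tau_*$.

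We now take a new value of $A$ and discard three classes of configurations:

1. Those with $I>u_*$. Their contribution to $\widetilde Z$ is bounded by Eq. (25).
2. Those with $I\le u_*$ and $\Delta(I)>AT\ln N$. They contribute at most $CN^{1-A}$, by Eq. (18).
3. Those with $I\le u_*$ that belong to either of the events in Eqs. (20) and (21) at $\tau=\tau_{l(n)}$. Since $e^{-I(n)}\le e^2p_{\tau_{l(n)}}(n)$ and $l$ takes at most $CN$ values, they contribute at most $CN^{1+C-cA}$.

By Eq. (26), we can fix $A$ so that the discarded configurations have $P_T$-probability at most $1/N$.

For any remaining configuration, Eq. (17) gives $|I-S(\tau_l)|\le D_0=A\sqrt{N\ln N}+2$. Suppose that $\tau_l\ge T+\delta$, with $0<\delta\le T/2$. By Eq. (8), $I-S(t)\ge cN\delta/2-D_0$ for $T\le t\le T+\delta/2$, and hence

$$AT\ln N\ge\Delta(I)\ge\frac\delta2\Big(\frac{cN\delta}{2}-D_0\Big).$$

The first integral in Eq. (23) gives the same inequality if $\tau_l\le T-\delta$. The inequality fails when $\delta$ is a large multiple of $\sqrt{\ln N/N}$. Therefore

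$$|\tau_{l(n)}-T|\le C\sqrt{\ln N/N}.\tag{27}$$

Using $\sum n_k=\sum\bar n_k=N$, we write

$$\sum_k\chi_k[n_k-\bar n_k(T)]=\sum_{k\ne0}d_k[n_k-\bar n_k(\tau_l)]+\sum_k\chi_k[\bar n_k(\tau_l)-\bar n_k(T)].$$

On the remaining configurations the first term on the right is at most $AN^{2/3}\ln N$. The second is at most $C\sqrt{N\ln N}$, by Eqs. (7) and (27). On the discarded configurations the left side is at most $2N$. Averaging with $P_T$ gives Eq. (12) and completes the proof.

## III. THERMODYNAMICS OF THE BOSON AND FERMION GASES

By Eq. (13), $V^{-1}\ln Z_N$ converges to the differentiable function $T^{-1}\int_0^Ts\,dt$. Since $\ln Z_N$ is convex in $1/T$, the derivatives converge as well. The Gibbs entropy density therefore tends to $s(T)$, and

$$\lim\frac{\langle H_q\rangle_T}{V}=Ts(T)-\int_0^Ts(t)\,dt,\qquad c_V=\frac{T}{\rho}\,s'(T),\tag{28}$$

where $c_V$ is the heat capacity per particle. The same $c_V$ holds for any temperature-independent Hamiltonian whose Gibbs states have the entropy density of Eq. (2).

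Put $\alpha=-\mu/T$ and $\xi(y)=j(e^{y/j}-1)-\alpha$, which is $\varepsilon/T$ expressed in terms of $y$. We define

$$M_\nu=\int_{\xi>0}\xi^\nu\varphi(y)\,dy,\qquad Y_\nu=\frac1{M_\nu}\int_{\xi>0}y\,\xi^\nu\varphi(y)\,dy.\tag{29}$$

Since $d\bar n/dy=-\varphi$ and $d\sigma/dy=-y\varphi$, integration by parts gives the density of noncondensed particles and the entropy density,

$$\rho_{\rm ex}=\frac{4M_{3/2}}{3\sqrt\pi\,\lambda_T^3},\qquad s=\rho_{\rm ex}Y_{3/2},\tag{30}$$

with $\lambda_T^2=2\pi\hbar^2/mT$. Without a condensate, $\rho_{\rm ex}=\rho$ implies $T\,d\alpha/dT=M_{3/2}/M_{1/2}$. Also $\partial_\alpha Y_{3/2}=\frac32(M_{1/2}/M_{3/2})(Y_{3/2}-Y_{1/2})$. Thus

$$c_V=\tfrac32\,(Y_{3/2}-Y_{1/2}).\tag{31}$$

### A. Maxwell-Boltzmann limit

As $T\to\infty$ we have $\alpha\to\infty$. Writing $y=y(\alpha)+v$ gives $\xi=(j+\alpha)(e^{v/j}-1)$, and $\varphi=e^{-y}[1+o(1)]$ uniformly for $v>0$. The integrals become beta functions, and

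$$Y_\nu-y(\alpha)\to j\,[\psi(j+1)-\psi(j-\nu)],$$

where $\psi$ is the digamma function. Equations (30) and (31) then give

$$c_V\to\frac32\,\frac{j}{j-3/2}=\frac{3}{5-3q},\qquad \eta\sim{\rm const}\times T^{j/(j-3/2)}.\tag{32}$$

The $q$-averaged energy of Ref. [4] was chosen to give $c_V=3/2$ in this limit. Equation (32) shows that it does not satisfy $dU=T\,dS$ when $S$ is the von Neumann entropy of the operator (2).

### B. Boson case

The critical temperature is determined by Eq. (30) with $\alpha=0$ and $\rho_{\rm ex}=\rho$. For $T<T_c$, Eqs. (12) and (28) give

$$\lim\frac{\langle n_0\rangle_T}{N}=1-\Big(\frac T{T_c}\Big)^{3/2},\qquad c_V=\frac32\,Y_{3/2}\big|_{\alpha=0}\Big(\frac T{T_c}\Big)^{3/2}.\tag{33}$$

The condensation found in Ref. [4] is thus an equilibrium phase transition of $H_q$. Since $j(e^{y/j}-1)$ increases with $q$, $T_c$ decreases with $q$, in agreement with Refs. [4,5].

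As $\alpha\to0$, $M_{1/2}$ diverges because $\varphi\sim y^{-2}$, while the integral in the numerator of $Y_{1/2}$ remains finite. Hence $Y_{1/2}\to0$, and $c_V$ is continuous at $T_c$.

At $\alpha=0$, the logarithmic derivative $\partial_y\ln\xi=[j(1-e^{-y/j})]^{-1}$ increases strictly with $q$. Raising $q$ therefore multiplies the weight in Eq. (29) by an increasing function of $y$. It follows that $c_V(T_c)$ increases strictly with $q$, starting from the ideal value $15\zeta(5/2)/4\zeta(3/2)$.

### C. Fermion case

As $T\to0$, $\mu$ tends to the Fermi energy $\varepsilon_F$, and $\xi=|\alpha|+x(y)$ with $x(y)=j(e^{y/j}-1)$. The function $\varphi$ is now an even probability density. Dominated convergence gives

$$Y_\nu=\frac{\nu}{|\alpha|}\int y\,x(y)\,\varphi(y)\,dy+o(|\alpha|^{-1}).$$

Using $\int e^{ty}\varphi\,dy=\pi t/\sin\pi t$ and putting $\vartheta=\pi(q-1)$, we obtain

$$c_V\sim\frac{\pi^2T}{2\varepsilon_F}\;\frac{3(\sin\vartheta-\vartheta\cos\vartheta)}{\vartheta\sin^2\vartheta}.\tag{34}$$

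The first factor is the ideal Fermi result. The second exceeds one, because $\int yx\varphi\,dy=j\int y\sinh(y/j)\varphi\,dy>\int y^2\varphi\,dy$. The heat capacity therefore exceeds that of the ideal Fermi gas at both low and high temperatures. This is opposite to the ordering obtained in Ref. [4] from the $q$-averaged energy.

## IV. THE FORM OF THE INTERACTION

In the first two subsections we use the notation $(F,G)=\int FG\,d^3k/(2\pi)^3$.

### A. The chemical potential

We have treated $\mu$ in Eq. (1) as a normalization parameter. This is unavoidable. Suppose that, on an open set of $(T,\mu)$ without a condensate, a grand canonical ensemble had the particle and entropy densities of Eq. (2) at the same $T$ and $\mu$. These densities would be the derivatives of its pressure, so that $\partial_T\rho=\partial_\mu s$. But Eq. (3) gives

$$\frac{\partial\rho}{\partial T}-\frac{\partial s}{\partial\mu}=\frac1T\,(w,\,x-y)>0,\tag{35}$$

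since $j\ln(1+x/j)<x$ for $x\ne0$. Thus no Hamiltonian independent of $T$ and $\mu$ has this property when $q>1$.

### B. Two-body interactions

By Wick's theorem, a one-body term and a pair potential assign to a product state with occupation function $n(k)$ an energy density of the form

$$e[n]=(h,n)+\tfrac12(n,vn),\tag{36}$$

where the symmetric kernel $v$ contains the direct and exchange terms. We allow arbitrary temperature-independent $h$ and $v$ for which the integrals converge absolutely on the distributions (1) and their linear combinations.

If these distributions describe equilibrium states, they must minimize $e[n]-T(1,\sigma(n))$ at fixed density. We show that *this is impossible on any interval of temperatures above $T_*$, even at a single density*. Here $T_*=T_c$ for bosons, and for fermions $T_*$ is the temperature above which no mode is frozen.

Take three temperatures $T_i$ in such an interval, with $T_1\neq T_2$, and let $n_i$ be the corresponding distributions. The ratios of the $n_i$ are bounded, and for fermions each $n_i$ stays away from one. Hence $n_2-n_3$ is an admissible variation of $n_1$ with either sign. Put $L_i=j\ln(1+\varepsilon/\eta_i)$, which differs from $\sigma'(n_i)$ by a constant. Stationarity requires

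$$(h+vn_1,\,n_2-n_3)=T_1(L_1,\,n_2-n_3).$$

In the sum over cyclic permutations the left sides cancel, because $v$ is symmetric. Therefore

$$T_1(L_1,n_2-n_3)+T_2(L_2,n_3-n_1)+T_3(L_3,n_1-n_2)=0.\tag{37}$$

By the implicit function theorem, $\alpha(T)$ is real analytic above $T_*$. The left side of Eq. (37) is then analytic in $T_3$, so the equation holds for all $T_3>T_*$.

Now let $T_3\to\infty$. Choose $\gamma$ with $1-3/(2j)<\gamma<\min(1,j-3/2)$. Since $\ln(1+u)\le u^\gamma/\gamma$, the third term is $O(T_3\eta_3^{-\gamma})$, which tends to zero by Eq. (32). Under $n_3$, the variable $u=\varepsilon/\eta_3$ has a density proportional to $u^{1/2}(1+u)^{-j}[1+o(1)]$, uniformly in $u$. Thus $(L_i,n_3)=j\rho\ln\eta_3+O(1)$ for $i=1,2$. The left side of Eq. (37) becomes

$$(T_2-T_1)\,j\rho\ln\eta_3+O(1),$$

which diverges. This contradiction proves the claim.

### C. Lattice fermions

The infinite-range form of Eq. (10) can be avoided for fermions on $\mathbb Z^d$. Take a continuous nonconstant band $\varepsilon(k)$, a filling $0<\rho<1$, and an interval $J=[T_1,T_2]\subset(0,\infty)$. Let $\omega_T$ be the gauge-invariant quasi-free state with occupation numbers (1).

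*There are local, self-adjoint, number-conserving operators $A_i$, independent of $T$ and with $\sum_i\|A_i\|<\infty$, such that for every $T\in J$ the state $\omega_T$ is the unique translation-invariant minimizer of $\sum_i\omega(A_i)-Ts(\omega)$.* Here $s(\omega)$ is the entropy per site, and the Hamiltonian is the sum of all translates of the $A_i$.

We use the following known facts.

(a) The translation-invariant states form a metrizable Choquet simplex $\Sigma$, on which $s$ is affine and upper semicontinuous [18]. The states $\omega_T$ are clustering, hence extreme in $\Sigma$, and $s(\omega_T)$ is the Brillouin zone average of $\sigma(\bar n_k)$ [19].

(b) In such a simplex, the closed convex hull $\mathcal F$ of a compact set of extreme points is a closed face. It is affinely homeomorphic to the probability measures on that set, and it is the zero set of a nonnegative continuous affine function [20].

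(c) Let $\Gamma$ be convex and upper semicontinuous on $\Sigma$. A continuous affine function on $\mathcal F$ that dominates $\Gamma$ there has a continuous affine extension that dominates $\Gamma$ on $\Sigma$. This is Edwards' theorem [20].

(d) Every continuous affine function on $\Sigma$ has the form $\sum_i\omega(A_i)$, with local self-adjoint $A_i$ and $\sum_i\|A_i\|<\infty$. As for spins [14], this follows by successive approximation, because the norms of the space averages of $A$ tend to $\sup_\Sigma|\omega(A)|$.

Write $s(t)=s(\omega_t)$. By continuity, $\varepsilon$ is nonconstant on the unfrozen part of the zone, so Eq. (6) shows that $s(t)$ is strictly increasing. Put $F(t)=-\int_{T_1}^ts\,dt'$ and $e(t)=ts(t)+F(t)$. Then

$$e(t)-Ts(t)-F(T)=\int_T^t[s(t)-s(t')]\,dt'\ge0,\tag{38}$$

with equality only at $t=T$.

Let $\mathcal F$ be the face generated by the continuous curve $\{\omega_t:t\in J\}$. On $\omega=\int\omega_t\,d\nu(t)$ define $E(\omega)=\int e\,d\nu$. The function

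$$\Gamma(\omega)=\max_{T\in J}\,[Ts(\omega)+F(T)]$$

is convex and upper semicontinuous on $\Sigma$. By (a), $s(\omega)=\int s\,d\nu$ on $\mathcal F$, so Eq. (38) gives $E\ge\Gamma$ there. We extend $E$ by (c) and add the nonnegative function from (b). For all $T\in J$ we then have

$$E(\omega)-Ts(\omega)\ge F(T).\tag{39}$$

Equality requires $\omega\in\mathcal F$, and by Eq. (38) it holds exactly when $\omega=\omega_T$.

Fact (d) supplies the operators $A_i$. Finally, we average them over gauge transformations, which makes them number conserving. Since $s$ and $\omega_T$ are gauge invariant, this preserves Eq. (39) and its case of equality.

## V. CONCLUSIONS

We have shown that, in the thermodynamic limit, the fractal Bose-Einstein and Fermi distributions are the occupation numbers of ordinary Gibbs states of a single $q$-deformed Hamiltonian. In contrast with the operator of Ref. [4], it contains neither the temperature nor the chemical potential, requires no $q$-averages, and is defined for every real $1<q<5/3$. Its heat capacity tends to $3/(5-3q)$ per particle at high temperature, is continuous at the Bose transition, and has the enhanced Fermi coefficient of Eq. (34).

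The Hamiltonian (10) is built from the distributions themselves and couples all the particles. We do not claim that it is unique or that it describes a particular material. Two of its features are nevertheless forced: the parameter $\mu$ cannot be the thermodynamic chemical potential, and no two-body functional of the form (36) has these equilibrium states. For lattice fermions the interaction can be chosen summable, although that proof is not constructive and gives no decay rate. Whether a summable interaction exists for bosons, and whether three- or four-body forces suffice, remain open.

---

[1] F. Büyükkiliç and D. Demirhan, Phys. Lett. A **181**, 24 (1993).

[2] F. Büyükkiliç, D. Demirhan and A. Güleç, Phys. Lett. A **197**, 209 (1995).

[3] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[4] M. R. Ubriaco, Phys. Rev. E **60**, 165 (1999).

[5] M. R. Ubriaco, arXiv:cond-mat/0004478.

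[6] Q. A. Wang, arXiv:cond-mat/0112211.

[7] P. Krisut and S. Yoo-Kong, arXiv:2411.16757.

[8] M. I. Gorenstein and S. N. Yang, Phys. Rev. D **52**, 5206 (1995).

[9] J. M. Conroy, H. G. Miller and A. R. Plastino, arXiv:1006.3963; J. Cleymans and D. Worku, arXiv:1106.3405.

[10] A. B. Adib, A. A. Moreira, J. S. Andrade Jr. and M. P. Almeida, arXiv:cond-mat/0204034.

[11] C. Beck and E. G. D. Cohen, Physica A **322**, 267 (2003).

[12] H. Hasegawa, arXiv:0904.2399; A. S. Parvan and T. Bhattacharyya, arXiv:1903.06118.

[13] Yu. M. Shtarkov, Probl. Inf. Transm. **23**, 175 (1987).

[14] R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton University Press, 1979); R. B. Israel and R. R. Phelps, Math. Scand. **54**, 133 (1984).

[15] T. Kucherenko and A. Quas, Commun. Math. Phys. **395**, 1431 (2022).

[16] X. Hou, W. Lin and X. Tian, arXiv:2605.20617.

[17] For a discussion of cutoff prescriptions, see A. M. Teweldeberhan, A. R. Plastino and H. G. Miller, arXiv:cond-mat/0504516.

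[18] H. Araki and H. Moriya, Rev. Math. Phys. **15**, 93 (2003); J.-B. Bru and W. de Siqueira Pedra, Mem. Amer. Math. Soc. **224**, no. 1052 (2013).

[19] M. Fannes, Commun. Math. Phys. **31**, 279 (1973).

[20] D. A. Edwards, C. R. Acad. Sci. Paris **261**, 2798 (1965); E. M. Alfsen, *Compact Convex Sets and Boundary Integrals* (Springer, 1971), Chap. II.
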